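# A short proof of the free entropy dimension formula for amalgamated free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Brown–Dykema–Jung theorem on free entropy dimension in free products amalgamated over a hyperfinite algebra. The random matrix part reduces to one integration by parts. The results of Jung on which the original proof depends are also reproved, by two elementary packing estimates.

## 1. The theorem and what is new

All von Neumann algebras carry a faithful normal tracial state $\tau$. A *tuple* is a finite tuple of self-adjoint elements. We write $\delta_0$ for Voiculescu's microstates free entropy dimension and $\underline{\delta}_0$ for its lower version. Both are defined in §2.

**Theorem 1** (Brown–Dykema–Jung [BDJ, Theorem 4.4]). *Let $M=M_1*_BM_2$ with $B$ hyperfinite. Let $X_i$ be a tuple in $M_i$, and let $Y$ be a tuple generating $B$. Then*
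$$
\underline{\delta}_0(X_1,Y)+\delta_0(X_2,Y)-\delta_0(B)\le\delta_0(X_1,X_2,Y)\le\delta_0(X_1,Y)+\delta_0(X_2,Y)-\delta_0(B),
$$
$$
\underline{\delta}_0(X_1,Y)+\underline{\delta}_0(X_2,Y)-\delta_0(B)\le\underline{\delta}_0(X_1,X_2,Y)\le\delta_0(X_1,Y)+\delta_0(X_2,Y)-\delta_0(B).
$$

Here $\delta_0(B)$ means $\delta_0(Y)$, which does not depend on the choice of $Y$ ([J1], reproved in §5). In [BDJ] the $M_i$ are assumed to embed in $R^\omega$. We allow the value $-\infty$ and do not need this assumption.

**Earlier work.** The argument for $B=\mathbb C$ goes back to Voiculescu [V]. Hadwin, Li and Shen [HLS] gave an elementary proof of the asymptotic freeness it uses. The upper bounds are Jung's hyperfinite inequality [J3]. This rests on his computation of $\delta_0$ for hyperfinite algebras [J1] and on Szarek's entropy estimates for homogeneous spaces [S]. The lower bounds are due to [BDJ].

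Popa [P] reproved and strengthened the corollary that $M_1*_BM_2$ embeds in $R^\omega$ when the $M_i$ do. His theorem, proved by incremental patching, provides a unitary that makes a given pair of embeddings free over $B$. It does not count microstates. I know of no proof of the full theorem other than that of [BDJ].

**What is new.** The contribution is the proof. We keep two ideas: fixing a microstate for $Y$ [J3], and rotating by a random unitary that commutes with a finite-dimensional algebra [BDJ]. Each of the four technical parts of the original proof is replaced or removed.

| In [BDJ] | Here |
|---|---|
| Asymptotic freeness with amalgamation, via Voiculescu's theorem, circular systems, polar decompositions and concentration of measure | One integration by parts (§3) |
| Approximation of $M_1*_BM_2$ by free products over finite-dimensional algebras | Removed: a letter centred over $B$ is centred over every subalgebra of $B$ (§4) |
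| Decomposition of microstate spaces into orbits, with Hausdorff measures on them | An average over one finite set (§4) |
| The results imported from [J1], [J3] and [S], with lower-limit variants left to the reader | Two packing estimates, which treat both limits at once (§5) |

A reader who grants what [BDJ] takes from Jung can stop after §4. Besides basic facts about finite von Neumann algebras and Haar measure, we use one outside result, and only in §5: normalized GUE matrices have operator norm bounded in probability (see [AGZ]).

## 2. Definitions and reduction to two propositions

After a common rescaling, all entries of our tuples have norm less than $1$. Let $\operatorname{tr}$ be the normalized trace on the $k\times k$ matrices $\mathbb M_k$. Put $\|x\|_2^2=\operatorname{tr}(x^*x)$, summed over the entries if $x$ is a tuple. The symbol $\|\cdot\|$ denotes the operator norm, and $E_A$ denotes the trace-preserving conditional expectation onto $A$.

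For a tuple $Z$, let $\Gamma_{k,n}(Z)$ be the set of tuples $z$ of self-adjoint contractions in $\mathbb M_k$ such that
$$
|\operatorname{tr}p(z)-\tau(p(Z))|<1/n\quad\text{for all monomials $p$ of degree at most $n$.}
$$
Let $P_\varepsilon(S)$ be the largest size of a subset of $S$ whose points are at mutual $\|\cdot\|_2$-distance at least $\varepsilon$. A subset of that size is also an $\varepsilon$-net of $S$. For a family $S=(S_{k,n})$ decreasing in $n$, put
$$
\overline{\dim}\,S=\limsup_{\varepsilon\to0}\ \lim_{n\to\infty}\ \limsup_{k\to\infty}\ \frac{\log P_\varepsilon(S_{k,n})}{k^2|\log\varepsilon|}.
$$
Define $\underline{\dim}\,S$ by changing both upper limits to lower limits. Then
$$
\delta_0(Z)=\overline{\dim}\,\Gamma(Z),\qquad \underline{\delta}_0(Z)=\underline{\dim}\,\Gamma(Z).
$$
These are the packing definitions used in [BDJ, §2], following [J2]. As usual, the norm cutoff does not affect the values [J3, §2], and neither do repeated entries. All dimensions below lie in $[-\infty,\infty)$.

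Since $P_{3\varepsilon}(S\times T)\le P_\varepsilon(S)P_\varepsilon(T)\le P_\varepsilon(S\times T)$, we have the usual inequalities for box dimensions:
$$
\begin{gathered}
\underline{\dim}\,S+\overline{\dim}\,T\le\overline{\dim}(S\times T)\le\overline{\dim}\,S+\overline{\dim}\,T,\\
\underline{\dim}\,S+\underline{\dim}\,T\le\underline{\dim}(S\times T)\le\overline{\dim}\,S+\overline{\dim}\,T.
\end{gathered}\tag{1}
$$

**A microstate for $Y$.** Choose finite-dimensional unital $*$-subalgebras $D_1\subset D_2\subset\cdots$ with $\|\cdot\|_2$-dense union in $B$. Represent each simple summand of $D_l$ with multiplicity $\lfloor kt\rfloor$, where $t$ is the trace of its minimal projections, and pad with zeros. This gives a possibly nonunital $*$-homomorphism $\pi:D_l\to\mathbb M_k$ with
$$
|\operatorname{tr}\pi(x)-\tau(x)|\le \|x\|\dim D_l/k .
$$
Choose $l(k)\to\infty$ with $\dim D_{l(k)}=o(k)$. Call the resulting map $\pi_k$, and put
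$$
\xi_k=\pi_k(E_{D_{l(k)}}Y).
$$
For each $x\in\bigcup_lD_l$, the pair $(\xi_k,\pi_k(x))$ converges to $(Y,x)$ in $*$-moments.

We will twice use a tracial ultraproduct $(\mathcal Q,\tau_\omega)=\prod_\omega\mathbb M_k$, where $\omega$ is a free ultrafilter on some infinite set of sizes $k$. It is a finite factor, and its unitaries lift to sequences of unitaries. A bounded sequence of tuples converging in moments to $Z$ defines a trace-preserving embedding $W^*(Z)\to\mathcal Q$. By the preceding paragraph, the embedding of $B$ defined by $(\xi_k)$ sends $x\in D_l$ to $(\pi_k(x))$.

**Fibres.** For a tuple $X$ in $M$, put
$$
F_{k,n}(X)=\{a:(a,\xi_k)\in\Gamma_{k,n}(X,Y)\}.
$$

**Proposition 2.** *The families $F(X_1,X_2)$ and $F(X_1)\times F(X_2)$ have the same upper dimension and the same lower dimension.*

**Proposition 3** (cf. [J3, Lemma 3.2]). *The number $\delta_0(Y)$ lies in $[0,1]$ and depends only on $(B,\tau)$. For every tuple $X$ in $M$,*
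$$
\delta_0(X,Y)=\delta_0(Y)+\overline{\dim}\,F(X),\qquad
\underline{\delta}_0(X,Y)=\delta_0(Y)+\underline{\dim}\,F(X).
$$

*Proof of Theorem 1.* Apply (1) to $S=F(X_1)$ and $T=F(X_2)$. Replace $S\times T$ by $F(X_1,X_2)$ using Proposition 2. Add $\delta_0(Y)$ throughout and use Proposition 3. ∎

## 3. One integration by parts

**Lemma 4.** *Fix $m\ge1$. For each $k$ in an infinite set, let $A\subset\mathbb M_k$ be a unital $*$-subalgebra, let $E=E_A$, and let $c_1,\dots,c_m\in\ker E$. Assume that $\dim A$ and the norms $\|c_j\|$ are bounded independently of $k$.*

*Let $G$ be the unitary group of the commutant $A'$, with Haar probability measure $dv$. Put $z_j=vc_jv^*$ for the indices $j$ of one parity, and $z_j=c_j$ for the others. Then*
$$
\int_G\|E(z_1\cdots z_m)\|_2^2\,dv\longrightarrow0\qquad(k\to\infty).
$$

*Proof.* We may assume $\|c_j\|\le1$. Averaging over $G$ is the orthogonal projection onto $G'=A$, so
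$$
\int_Ggxg^*\,dg=\int_Gg^*xg\,dg=E(x).\tag{2}
$$
In particular $E(z_j)=0$, which settles the case $m=1$.

We first show that all contractions $x,y\in\mathbb M_k$ satisfy
$$
\int_G\|E(xg^*y)\|_2^2\,dg\le(\dim A)^2/k.\tag{3}
$$
For any matrix $b$, the number $k^2|\operatorname{tr}(g^*b)|^2$ is the trace of the linear map $h\mapsto g^*bhb^*g$ on $\mathbb M_k$. By (2), its average is the trace of the map $h\mapsto E(bhb^*)$. This map has rank at most $\dim A$ and norm at most $\|b\|^2$. Hence
$$
\int_G|\operatorname{tr}(g^*b)|^2\,dg\le\|b\|^2\dim A/k^2 .
$$
Take $b=ye^*x$, where $e$ runs over an orthonormal basis of $A$. Since $\|e\|^2\le k$, summing over $e$ gives (3).

For skew-adjoint $g\in A'$ and a smooth function $f$ on $G$, put
$$
\partial_gf(v)=\tfrac{d}{dt}\big|_{t=0}f(e^{tg}v).
$$
Extend this complex-linearly in $g$ to all $g\in A'$. Then $\partial_g$ is a derivation, $\partial_g(vcv^*)=[g,vcv^*]$ for constant $c$, and $\int\partial_gf\,dv=0$ by invariance of Haar measure.

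Now let $m\ge2$ and $g\in G$, and put
$$
w=z_1z_2\cdots z_m,\qquad w_g=z_1\,g^*z_2\cdots z_m .
$$
Taking $f=\operatorname{tr}\big(w_gE(w^*)\big)$ gives
$$
\int\operatorname{tr}\big((\partial_gw_g)\,E(w^*)\big)\,dv=-\int\operatorname{tr}\big(E(w_g)\,\partial_g(w^*)\big)\,dv.\tag{4}
$$
We average (4) over $g\in G$. Since $\|\partial_g(w^*)\|\le2m$, estimate (3) bounds the modulus of the averaged right side by $2m\dim A/\sqrt k$.

On the left, $\partial_gw_g$ is a signed sum of words. They are obtained from $w_g$ by inserting $g$ just before or just after a rotated letter. There are three kinds.

* Exactly one of $z_1,z_2$ is rotated, so exactly one term has $g$ next to $g^*$. This term is $\pm w$.
* A term with $g$ before $z_1$ averages to $E(z_1)z_2\cdots z_m=0$.
* For each $j\ge2$, at most one term has $g$ just after $z_j$. It averages to $\pm z_1E(z_2\cdots z_j)z_{j+1}\cdots z_m$.

Since $\operatorname{tr}(wE(w^*))=\|E(w)\|_2^2$, we obtain
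$$
\int\|E(w)\|_2^2\,dv\le\sum_{j=2}^m\int\|E(z_2\cdots z_j)\|_2\,dv+\frac{2m\dim A}{\sqrt k}.
$$
The words on the right are shorter than $w$. Induction on $m$ and the Cauchy–Schwarz inequality finish the proof. ∎

Identity (4) is a Schwinger–Dyson equation. Such equations are a known route to scalar asymptotic freeness, in combination with concentration of measure; see [CGM] and [AGZ, §5.4]. Including the factor $E(w^*)$ gives the second moment directly, so no concentration estimate is needed.

## 4. Proof of Proposition 2

The inclusion $F_{k,n}(X_1,X_2)\subset F_{k,n}(X_1)\times F_{k,n}(X_2)$ gives one inequality for each dimension. For the other, fix $n$.

**Claim.** *There are $l$ and $n'$ with the following property. For all large $k$ and all $(a_1,a_2)\in F_{k,n'}(X_1)\times F_{k,n'}(X_2)$, a Haar-random unitary $v$ in the commutant of $A_k=\pi_k(D_l)+\mathbb C1$ satisfies*
$$
(a_1,va_2v^*)\in F_{k,n}(X_1,X_2)\tag{5}
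$$
*with probability at least $1/2$.*

Grant the claim, and take a largest $\varepsilon$-separated subset of $F_{k,n'}(X_1)\times F_{k,n'}(X_2)$. By averaging, a single $v$ satisfies (5) for at least half of its points. The map $(a_1,a_2)\mapsto(a_1,va_2v^*)$ is an isometry. Hence, for all large $k$,
$$
P_\varepsilon\big(F_{k,n}(X_1,X_2)\big)\ge\tfrac12P_\varepsilon\big(F_{k,n'}(X_1)\times F_{k,n'}(X_2)\big),
$$
and the proposition follows.

It remains to prove the claim. We may replace $M_i$ by $W^*(X_i,Y)$.

**Choice of $l$.** Let $\mathcal F$ be the algebraic unital free product of $M_1$ and $M_2$ over $\mathbb C$, with inclusions $\iota_1,\iota_2$. Let $J$ be the ideal generated by the elements $\iota_1b-\iota_2b$ for $b\in B$. A *reduced word* is a nonempty product of letters $x$ with $E_Bx=0$, taken alternately from the two algebras.

Modulo $J$, every element of $\mathcal F$ is an element of $\iota_1(B)$ plus a sum of reduced words. To see this, split each letter as $(x-E_Bx)+E_Bx$, merge letters from $B$ with their neighbours, and induct on length. So for each of the finitely many monomials $p$ of degree at most $n$, we can fix a decomposition
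$$
p(\iota_1X_1,\iota_2X_2,\iota_1Y)=\iota_1b_p+w_p+r_p.\tag{6}
$$
Here $b_p\in B$, $w_p$ is a finite sum of reduced words, and $r_p\in J$. The natural map $\mathcal F\to M$ kills $J$, and by freeness it sends reduced words to elements of trace zero. Therefore
$$
\tau(b_p)=\tau(p(X_1,X_2,Y)).
$$

Consider any $*$-homomorphism $\theta$ from $\mathcal F$ to a tracial von Neumann algebra such that $\theta\iota_1$ and $\theta\iota_2$ preserve the trace and agree on $D_l$. For $b\in B$ we have
$$
\|\theta(\iota_1b-\iota_2b)\|_2\le2\|b-E_{D_l}b\|_2 .
$$
Each $r_p$ is a finite sum of terms $f(\iota_1b-\iota_2b)f'$ with $f,f'\in\mathcal F$. The norms $\|\theta(f)\|$ and $\|\theta(f')\|$ have bounds independent of $\theta$ and $l$, because each $\theta\iota_i$ is contractive. We can therefore fix $l$ so large that
$$
\|\theta(r_p)\|_2<1/n\quad\text{for all such $\theta$ and all $p$.}\tag{7}
$$

**Existence of $n'$.** Suppose that no $n'$ works. Then, along an infinite set of sizes $k$, there are pairs $(a_{1k},a_{2k})$ such that $(a_{ik},\xi_k)\to(X_i,Y)$ in moments for $i=1,2$, while (5) fails with probability greater than $1/2$. These sequences define trace-preserving embeddings $\theta_i:M_i\to\mathcal Q$ that agree on $B$.

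Since $D_l$ is finite-dimensional and $\operatorname{tr}\pi_k(1)\to1$, we have $\prod_\omega A_k=\theta_i(D_l)$. Let $x\in M_i$ be a letter of one of the reduced words in (6), and let $(c_k)$ be a bounded sequence representing $\theta_i(x)$. Then $(E_{A_k}c_k)$ represents $\theta_i(E_{D_l}x)$, which is zero because $E_Bx=0$. After subtracting it, we may assume that $E_{A_k}c_k=0$ for all $k$.

Substitute these matrices into the finitely many reduced words in (6), conjugating the letters from $M_2$ by $v$. By Lemma 4, the traces of all these words tend to zero in probability. Since (5) fails with probability greater than $1/2$, we can choose unitaries $v_k\in A_k'$ for which (5) fails and all these traces tend to zero.

Let $\mathbf v=(v_k)\in\mathcal Q$, and define $\theta:\mathcal F\to\mathcal Q$ by
$$
\theta\iota_1=\theta_1,\qquad\theta\iota_2=\mathbf v\,\theta_2(\cdot)\,\mathbf v^*.
$$
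These two maps agree on $D_l$, and $\tau_\omega(\theta(w_p))=0$ by the choice of $v_k$. By (6) and (7), every $p$ satisfies
$$
\lim_{k\to\omega}\big|\operatorname{tr}p(a_{1k},v_ka_{2k}v_k^*,\xi_k)-\tau(p(X_1,X_2,Y))\big|=|\tau_\omega(\theta(r_p))|<1/n .
$$
Thus $v_k$ satisfies (5) for $\omega$-almost every $k$, a contradiction. ∎

## 5. Proof of Proposition 3

We measure a unitary orbit by the eigenvalues of a linear map. For a $q$-tuple $\xi=(\xi^1,\dots,\xi^q)$ of self-adjoint contractions in $\mathbb M_k$, put
$$
\mathcal O(\xi)=\{u\xi u^*:u\text{ unitary}\},\qquad \Delta_\xi h=\sum_j[\xi^j,[\xi^j,h]].
$$
The operator $\Delta_\xi$ is positive on the $k^2$-dimensional real Hilbert space $\mathbb M_k^{sa}$, and $\langle\Delta_\xi h,h\rangle=\|[h,\xi]\|_2^2$.

We use the standard fact that, in $\mathbb M_k^{sa}$,
$$
\operatorname{vol}\{\|h\|\le1\}\ge c_0^{k^2}\operatorname{vol}\{\|h\|_2\le1\}\tag{8}
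$$
for an absolute constant $c_0>0$. Indeed, the GUE density $Z_k^{-1}e^{-k^2\|h\|_2^2/2}$ gives mass at least $1/2$ to $\{\|h\|\le C_0\}$ for an absolute constant $C_0$. Hence
$$
\operatorname{vol}\{\|h\|\le C_0\}\ge Z_k/2\ge\tfrac12e^{-k^2/2}\operatorname{vol}\{\|h\|_2\le1\}.
$$

**Lemma 5.** *Let $0<s,\varepsilon<1$, and let $N$ be the number of eigenvalues of $\Delta_\xi$ greater than $s^2$, counted with multiplicity.*

*(a) $P_\varepsilon(\mathcal O(\xi))\ge c^{k^2}\varepsilon^{-N}$, where $c>0$ depends only on $q$ and $s$.*

*(b) There is a set $T$ of at most $64^{k^2}\varepsilon^{-N}$ unitaries with the following property. For every unitary $u$, there are $t\in T$ and a unitary $v$ such that $\|uv-t\|<\varepsilon$ and $\|[v,\xi]\|_2\le s$.*

*Proof.* Let $L$ be the span of the eigenvectors with eigenvalue at most $s^2$, so that $\dim L=k^2-N$. Let $\Pi$ be the orthogonal projection onto $L$.

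(a) Put $\Phi(h)=e^{ih}\xi e^{-ih}$. For $\|h\|,\|h'\|\le\rho$, the power series of $e^{i\operatorname{ad}h}$ gives
$$
\|\Phi(h)-\Phi(h')-i[h-h',\xi]\|_2\le2\sqrt q\,(e^{2\rho}-1)\|h-h'\|_2 .
$$
Choose $\rho\in(0,1]$ so that the constant on the right is at most $s/2$. Since $\|[x,\xi]\|_2\ge s\|x-\Pi x\|_2$ for self-adjoint $x$, we get
$$
\tfrac s2\|h-h'\|_2\le\|\Phi(h)-\Phi(h')\|_2+\|\Pi h-\Pi h'\|_2 .
$$
Take an $\varepsilon$-net of $\mathcal O(\xi)$ with $P_\varepsilon(\mathcal O(\xi))$ points. Take also an $\varepsilon$-net of the $\|\cdot\|_2$-unit ball of $L$ with at most $(3/\varepsilon)^{\dim L}$ points. Classify each $h$ with $\|h\|\le\rho$ by net points nearest to $\Phi(h)$ and $\Pi h$. Each class has diameter at most $8\varepsilon/s$. Comparing volumes by (8),
$$
(c_0\rho)^{k^2}\le P_\varepsilon(\mathcal O(\xi))\,(3/\varepsilon)^{\dim L}\,(8\varepsilon/s)^{k^2}.
$$
This proves (a) with $c=c_0\rho s/24$.

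(b) In this part, separation refers to the operator norm. By volume comparison, $\{h\in L:\|h\|\le\frac14\}$ contains a $2\varepsilon$-separated set of at least $(8\varepsilon)^{-\dim L}$ points. Let $V$ be its image under $h\mapsto e^{ih}$. On this ball the power series gives $\|e^{ih}-e^{ih'}\|\ge\frac12\|h-h'\|$, so $V$ is $\varepsilon$-separated and has the same size. Its elements satisfy
$$
\|[e^{ih},\xi]\|_2=\Big\|\int_0^1e^{i\lambda h}[h,\xi]e^{i(1-\lambda)h}\,d\lambda\Big\|_2\le\|[h,\xi]\|_2\le s/4 .
$$
The unitary group is the image of $\{\|h\|\le\pi\}$ under the $1$-Lipschitz map $h\mapsto e^{ih}$. So its $\varepsilon$-separated subsets have at most $(1+2\pi/\varepsilon)^{k^2}\le(8/\varepsilon)^{k^2}$ points.

Now use Ruzsa's covering argument [R]. Choose a maximal set $T$ of unitaries such that the translates $tV$, $t\in T$, are at mutual distance at least $\varepsilon$. Then $|T||V|\le(8/\varepsilon)^{k^2}$, which gives the bound on $|T|$. By maximality, every unitary $u$ satisfies $\|uv_1-tv_2\|<\varepsilon$ for some $t\in T$ and $v_1,v_2\in V$. Take $v=v_1v_2^*$. ∎

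We apply the lemma to $\xi_k$, writing $N_k(s)$ for $N$. Let $\mu$ be the spectral distribution of
$$
\Delta_Y=\sum_{y\in Y}(y\otimes1-1\otimes y^{op})^2\in B\,\bar\otimes\,B^{op},
$$
and put $d=\mu((0,\infty))\in[0,1]$. The complexification of $\Delta_{\xi_k}$ is given by the same formula in $\mathbb M_k\otimes\mathbb M_k^{op}$. Its eigenvalue distribution therefore converges to $\mu$ in moments, and hence weakly. Thus
$$
\mu((s^2,\infty))\le\liminf_k\frac{N_k(s)}{k^2}\le\limsup_k\frac{N_k(s)}{k^2}\le d.\tag{9}
$$

Let $\dim$ denote either $\overline{\dim}$ or $\underline{\dim}$. Following the counting scheme of [J3], we show that
$$
\dim\Gamma(X,Y)=d+\dim F(X).\tag{10}
$$

**Lower bound.** Above each point $u\xi_ku^*$ of the orbit, $\Gamma_{k,n}(X,Y)$ contains the isometric copy $uF_{k,n}(X)u^*$ of the fibre. Hence
$$
P_\varepsilon(\Gamma_{k,n}(X,Y))\ge P_\varepsilon(\mathcal O(\xi_k))\,P_\varepsilon(F_{k,n}(X)).
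$$
Lemma 5(a) and (9) give $\dim\Gamma(X,Y)\ge\mu((s^2,\infty))+\dim F(X)$. Let $s\to0$.

**Upper bound.** Fix $\varepsilon\in(0,1)$ and $n$, and put $s=\min(\varepsilon,1/(4n^2))$. There is $n'\ge2n$ such that, for large $k$, every $\eta\in\Gamma_{k,n'}(Y)$ lies within $s$ of $\mathcal O(\xi_k)$.

Indeed, otherwise a sequence of counterexamples and the sequence $(\xi_k)$ define two trace-preserving embeddings $B\to\mathcal Q$. Choose $l$ with $\|Y-E_{D_l}Y\|_2<s/2$. In a finite factor, systems of matrix units with the same traces are unitarily conjugate. So after a conjugation the two embeddings agree on $D_l$, and they differ by less than $s$ on $Y$. Lifting the conjugating unitary gives a contradiction.

Now let $(a,\eta)\in\Gamma_{k,n'}(X,Y)$, and choose a unitary $u$ with $\|u^*\eta u-\xi_k\|_2\le s$. Replacing $u$ by $uv$ as in Lemma 5(b), we arrange that
$$
\|u^*\eta u-\xi_k\|_2\le2s\qquad\text{and}\qquad\|u-t\|<\varepsilon\ \text{ for some }t\in T.
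$$
Substituting $\xi_k$ for $u^*\eta u$ in $(u^*au,u^*\eta u)$ changes each moment of degree at most $n$ by at most $2ns\le1/(2n)$. Therefore $u^*au\in F_{k,n}(X)$.

Fix an $\varepsilon$-net of $F_{k,n}(X)$ with $P_\varepsilon(F_{k,n}(X))$ points, and let $a_0$ be a net point nearest to $u^*au$. Then $(a,\eta)$ lies within $C\varepsilon$ of $t(a_0,\xi_k)t^*$, where $C$ depends only on the lengths of $X$ and $Y$. Consequently, for large $k$,
$$
P_{3C\varepsilon}(\Gamma_{k,n'}(X,Y))\le64^{k^2}\,\varepsilon^{-N_k(s)}\,P_\varepsilon(F_{k,n}(X)).
$$
The constants $64$ and $C$ do not depend on $n$ or $s$. So (9) gives $\dim\Gamma(X,Y)\le d+\dim F(X)$, and (10) is proved.

**The value of $d$.** If $X$ is the empty tuple, then $F_{k,n}(X)$ is a single point for large $k$. Hence (10) gives $\delta_0(Y)=\underline{\delta}_0(Y)=d$.

Finally, $1-d$ is the trace of the kernel projection of $\Delta_Y$. This is the largest projection $e$ such that $(b\otimes1)e=(1\otimes b^{op})e$ for every entry $b$ of $Y$. For fixed $e$, the elements $b\in B$ satisfying this equation form a weakly closed unital algebra. So the condition is equivalent to the same condition for all $b\in B$, and $d$ depends only on $(B,\tau)$.

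This proves Proposition 3 and completes the proof of Theorem 1. ∎

The number $1-d$ is the zeroth $L^2$-Betti number of Connes and Shlyakhtenko [CS]. Splitting the spectrum of a derivative to estimate covering numbers, as in Lemma 5, is also the method of [J4].
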